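# Search First, Verify Next: The Optimal Regret of Gaussian and Bernoulli Bandit Problems at Every Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, the smallest regret that a symmetric strategy can achieve on a given Gaussian or Bernoulli bandit problem at a given horizon. There is no condition on the number of arms, the means or the horizon. The optimal curve is the minimum of at most $K$ explicit affine functions of time, whose intercepts involve an entropy of the gaps. For Gaussian rewards we also determine the optimal regret under a worst-case guarantee, which accounts for the logarithmic phase. For arbitrary distributions we determine the curve up to factors $\ln K$. The lower bounds rest on a Kraft inequality satisfied by all symmetric strategies.

## 1. Introduction.

The bounds of Lai and Robbins [15] and Burnetas and Katehakis [7] describe the regret on a fixed bandit problem as the horizon $T$ tends to infinity. Garivier, Ménard and Stoltz [12] showed how little this limit says about moderate horizons, and asked for the actual shape of the regret curve. They proved that it starts linearly, and they gave a non-asymptotic form of the logarithmic bound. The length of the linear phase was bounded only from below, and the transition between the two phases was not quantified. We determine the whole curve.

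**First contribution: the optimal regret at every horizon.** Consider unit-variance Gaussian arms with gaps $0=\Delta_1\le\dots\le\Delta_K$. We prove that the smallest regret of a strategy that ignores the labels of the arms is, up to universal constants,
$$
\min_m\ \frac1m\left(T\sum_{a\le m}\Delta_a+\sum_{a>m}\Bigl(\Delta_a+\frac{1+\mathrm{Ent}_m}{\Delta_a}\Bigr)\right).
$$
Here $\mathrm{Ent}_m$ is the entropy of $\lfloor\log_2\Delta_a\rfloor$ when an arm $a>m$ is drawn with probability proportional to $1/\Delta_a$. A similar formula holds for Bernoulli arms.

The $m$-th term is the cost of searching for one of the $m$ best arms and then keeping it. The linear phase corresponds to $m=K$, and $m$ decreases as time passes. For equally spaced means, the transition has order $\sqrt{T\ln T\ln\ln T}$.

**Second contribution: the cost of verification.** The curve above is bounded in $T$. Logarithmic growth appears when the strategy must also perform well on other problems, and so must verify that it has missed no better arm. For Gaussian rewards we compute this additional cost under a worst-case guarantee, again up to universal constants. We also show that the regret bound of Lattimore [17], which is attained by a single strategy, cannot be improved by a large factor on one problem without being violated by a large factor on another.

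### 1.1. Setting.

A bandit problem $\nu=(\nu_1,\dots,\nu_K)$ consists of $K\ge2$ distributions on $\mathbb R$, with expectations $\mu_a$. We write $\mu^\star=\max_a\mu_a$ and $\Delta_a=\mu^\star-\mu_a$. Each arm $a$ carries a *stream* of independent draws from $\nu_a$, and pulling the arm reveals the next entry. A strategy $\psi$ selects arms on the basis of past observations and auxiliary randomization. If $N_a(T)$ is the number of pulls of $a$ in $T$ rounds, the regret is
$$
R_\psi(\nu,T)=\sum_{a=1}^K\Delta_a\,\mathbb E[N_a(T)].
$$

**Definition 1.** A strategy is *symmetric* if, for every fixed array of streams, permuting the streams permutes the law of the sequence of pulled arms in the same way. We denote by $R^\star(\nu,T)$ the infimum of $R_\psi(\nu,T)$ over symmetric strategies.

UCB, KL-UCB and Thompson Sampling are symmetric when ties are broken at random. Any strategy becomes symmetric if the arms are first relabeled uniformly at random. Hence $R^\star(\nu,T)$ is also the smallest regret of an arbitrary strategy, averaged over the $K!$ orderings of $\nu$. By definition, it is the best distribution-dependent lower bound valid for all symmetric strategies.

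**Notation.** The letters $c$ and $C$ denote positive universal constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We write $\mathrm{KL}$ for the Kullback–Leibler divergence, $\mathrm{kl}$ for its Bernoulli version, and $h^2(P,Q)=1-\int\sqrt{\mathrm dP\,\mathrm dQ}$ for the squared Hellinger distance. The standard facts (F1)–(F4) that we use are listed in the appendix.

### 1.2. Non-asymptotic regret bounds: a short literature review.

The bounds for small $T$ in [12, Theorems 2–4] hold for general distributions, under assumptions on the strategy that differ somewhat from Definition 1. They come without matching upper bounds, and Example 2 shows that the resulting regret bounds can be too small by a factor of order $K$. Bubeck, Perchet and Rigollet [6] obtained bounded regret when $\mu^\star$ and a bound on the gaps are known, together with lower bounds for particular two-armed problems.

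The closest work on regret is that of Lattimore [17]. It gives a strategy for Gaussian rewards, and a lower bound for strategies with comparable guarantees. The two bounds match up to iterated logarithms of $T$. We remove this gap in Section 4.2.

The benefit of having many good arms has mostly been studied through minimax rates, as in de Heide et al. [10] and Ji et al. [13], or for infinitely many arms drawn from a reservoir. For a uniform reservoir of Bernoulli arms on $[0,1]$, the regret has order $\sqrt T$; see Berry et al. [4] and Bonald and Proutière [5]. When the best arms are noisy, the bounds of Wang, Audibert and Munos [20] and Bayati et al. [3] determine it up to powers of $\ln T$.

### 1.3. Identification problems: a short literature review.

Averaging over orderings is customary in best-arm identification. Simchowitz, Jamieson and Recht [19] proved lower bounds in this model by exchanging two arms, an idea that we use in Section 2.1. Katz-Samuels and Jamieson [14] exhibited the factor $1/m$ in the time needed to find one of $m$ good arms.

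Chen and Li [8] introduced a gap entropy, with weights $1/\Delta_a^2$, and conjectured that it governs the complexity of identifying the best arm. After progress by Chen, Li and Qiao [9], the conjecture was proved by Aronow, Kallus and Lopatto [1] and by Yao, Zhao and Zhou [21]. From [1, 9], and ultimately from Farrell [11], we borrow the plan of attaching a window of sample sizes to each scale, counting the windows, and concluding by Gibbs' inequality.

These entropy bounds concern Gaussian problems with a unique best arm, and algorithms that are correct on all such problems. Our strategies need satisfy no guarantee on any other problem, and they may never find the best arm. Section 2.1 removes these two obstacles. In Section 2.2 we count the windows by a second-moment argument that applies to arbitrary distributions. In one-parameter families, the common reference law of [1] could be used for that step instead.

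### 1.4. Outline of the paper.

Section 2 proves two inequalities for symmetric strategies, and deduces the value of $R^\star$ for arbitrary distributions up to factors $\ln K$. Section 3 contains the main result, Theorem 3, and its examples. Section 4 treats strategies that carry a guarantee on other problems. We have not tried to optimize the constants.

## 2. Two inequalities for symmetric strategies, and a first application.

The distributions are arbitrary in this section. The next theorem says how often the other arms must be pulled if some arm $g$ is pulled often.

**Theorem 1.** *Let $\psi$ be symmetric, let $\nu$ be any bandit problem, and let $T\ge1$. Let $g$ be an arm and $r$ an integer such that $r\,\mathbb E[N_g(T)]\ge16T$. Set $x_a=r\,\mathbb E[N_a(T)]$. Then, for all arms $a$,*
$$
x_a\ge\frac14\max\left\{1,\ \min\Bigl\{T,\ \frac1{256\,h^2(\nu_a,\nu_g)}\Bigr\}\right\}.\tag{1}
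$$
*Moreover, let $a_1,\dots,a_J$ be arms whose divergences $k_j=\mathrm{KL}(\nu_{a_j},\nu_g)$ are finite and satisfy $k_{j+1}\le k_j/2$ and $k_J\ge1/(128T)$. Then, for a universal constant $C_1$,*
$$
\sum_{j=1}^J\exp\bigl(-300\,k_j\,x_{a_j}\bigr)\le C_1.\tag{2}
$$

We call (2) the Kraft inequality.

### 2.1. Proof of the pairwise inequality (1).

**Repetition.** Run $\psi$ for $T$ rounds, $r$ times in a row, forgetting the past between runs. The resulting strategy is symmetric. In this subsection and the next, $N_a$ denotes its total number of pulls of $a$, so that $\mathbb E[N_a]=x_a$.

The variable $N_g$ is a sum of independent variables with values in $[0,T]$, so its variance is at most $Tx_g$. As $x_g\ge16T$, Chebyshev's inequality gives
$$
\mathbb P(N_g\le T)\le 4T/x_g\le1/4 .
$$

**Exchange.** Fix $a\ne g$ and an integer $0\le n\le T$. Let $E_a$ be the event that $a$ is selected for the $(n+1)$-th time at a moment when $g$ has been selected at most $n$ times. Define $E_g$ by reversing the roles. Then $\mathbb P(E_a)+\mathbb P(E_g)\ge\mathbb P(N_g>n)\ge3/4$.

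By symmetry, $\mathbb P(E_g)$ is the probability of $E_a$ after $\nu_a$ and $\nu_g$ are exchanged. The event $E_a$ depends on these two streams only through their first $n$ entries. By (F1), the exchange moves the law of these $2n$ entries by at most $2\sqrt{n\,h^2(\nu_a,\nu_g)}$ in total variation. Therefore
$$
\mathbb P(N_a>n)\ge\mathbb P(E_a)\ge\frac38-\sqrt{n\,h^2(\nu_a,\nu_g)}.\tag{3}
$$
Taking for $n$ the integer part of the minimum in (1) gives $x_a\ge(n+1)/4$. This proves (1) for $a\neq g$, and the case $a=g$ holds by assumption. $\square$

### 2.2. Proof of the Kraft inequality (2).

Fix an integer $\kappa\ge1$ and set
$$
\mathcal J=\{j:k_jx_{a_j}\le\kappa\},\qquad M=\lfloor|\mathcal J|/3\rfloor,\qquad \bar L=e^{272\kappa}.
$$
We will show that $M\le832\,\kappa\bar L$. This gives $|\mathcal J|\le2500\,\kappa\bar L$. Grouping the indices $j$ according to $\lceil k_jx_{a_j}\rceil$ then yields (2), with
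$$
C_1=\sum_{\kappa\ge1}2500\,\kappa\,e^{272\kappa-300(\kappa-1)}<\infty .
$$
We may assume that $2^M\ge2048\kappa$, since otherwise the claim is immediate. Let $\mathcal J_-$ consist of the $M$ smallest indices in $\mathcal J$. Let $U$ be the set of arms associated with the $M$ largest indices in $\mathcal J$.

**Step 1: windows.** For $j\in\mathcal J_-$, set
$$
n_j=\lfloor16\kappa/k_j\rfloor,\qquad \mathcal I_j=\{n\in\mathbb N:\ 1/128<nk_j\le16\kappa\}.
$$
Inequality (3) and $2h^2\le\mathrm{KL}$ give $\mathbb P(k_jN_{a_j}>1/128)\ge5/16$. Markov's inequality gives $\mathbb P(k_jN_{a_j}>16\kappa)\le1/16$.

Let $L^{(j)}$ be the product of $\mathrm d\nu_{a_j}/\mathrm d\nu_g$ over the first $n_j$ entries of the stream of $a_j$. By (F1), $\mathbb E[(\ln L^{(j)})_+]\le17\kappa$, so that $\mathbb P(L^{(j)}>\bar L)\le1/16$. Altogether,
$$
\mathbb P\bigl(N_{a_j}\in\mathcal I_j,\ L^{(j)}\le\bar L\bigr)\ge3/16 .
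$$

**Step 2: a common beginning for the arms of $U$.** Let $j^\star=\max\mathcal J_-$ and $\bar n=n_{j^\star}$. Define $\widetilde{\mathbb P}$ by drawing the first $\bar n$ entries of each stream in $U$ from $\nu_g$, and leaving all other entries unchanged. The indices associated with $U$ exceed $j^\star+M$, so
$$
\mathrm{KL}(\mathbb P,\widetilde{\mathbb P})\le\bar n\,k_{j^\star}2^{-M}\le1/128 .
$$
By Pinsker's inequality, for all $j\in\mathcal J_-$,
$$
\widetilde{\mathbb P}\bigl(N_{a_j}\in\mathcal I_j,\ L^{(j)}\le\bar L\bigr)\ge1/8.\tag{4}
$$
Set $d_j=M^{-1}\sum_{u\in U}\widetilde{\mathbb P}(N_u\in\mathcal I_j)$. An integer lies in at most $1+\log_2(2048\kappa)\le12\kappa$ windows. Hence
$$
\sum_{j\in\mathcal J_-}d_j\le12\kappa.\tag{5}
$$

**Step 3: a second moment.** Fix $j\in\mathcal J_-$, and consider the set $\mathcal B=U\cup\{a_j\}$ of $M+1$ labels. We say that a label of $\mathcal B$ is *opened* when it is selected for the $(\bar n+1)$-th time.

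For $i\in\mathcal B$, let $\mathbb P_i$ be obtained from $\widetilde{\mathbb P}$ by placing the stream of $a_j$ at label $i$, and the streams of $U$ at the other labels of $\mathcal B$ in uniformly random order. These $M$ streams all begin with $\bar n$ draws from $\nu_g$, so their order can be decided as the game proceeds. Namely, we draw a uniformly random enumeration $u_1,\dots,u_M$ of $U$, and the $s$-th label of $\mathcal B\setminus\{i\}$ to be opened continues with draws from $\nu_{u_s}$.

Define a law $\mathbb Q$ by treating all labels of $\mathcal B$ in this way. Each begins with $\bar n$ draws from $\nu_g$. The $s$-th one to be opened continues with $\nu_{u_s}$, or with $\nu_g$ if $s=M+1$. The labels outside $\mathcal B$ keep their streams.

Let $L_i$ be the product of $\mathrm d\nu_{a_j}/\mathrm d\nu_g$ over the first $n_j$ entries at label $i$. On the event $\{N_i\le n_j\}$, label $i$ is never opened and no further entry of it is read. On this event, the constructions of $\mathbb P_i$ and $\mathbb Q$ differ only in the law of these $n_j$ entries. Thus
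$$
\mathbb E_{\mathbb Q}[L_i\mathbb 1_E]=\mathbb P_i(E)\tag{6}
$$
for every event $E\subseteq\{N_i\le n_j\}$ determined by these entries and the numbers of pulls.

Set $\xi_i=L_i\,\mathbb 1\{N_i\in\mathcal I_j,\ L_i\le\bar L\}$. By (6), symmetry and (4), we have $\mathbb E_{\mathbb Q}[\xi_i]\ge1/8$. We also have $\mathbb E_{\mathbb Q}[\xi_i^2]\le\bar L$. For $i'\ne i$, equality (6) and symmetry give
$$
\mathbb E_{\mathbb Q}[\xi_i\xi_{i'}]\le\bar L\,\mathbb E_{\mathbb Q}\bigl[L_i\,\mathbb 1\{N_i\le n_j,\ N_{i'}\in\mathcal I_j\}\bigr]\le\bar L\,\mathbb P_i(N_{i'}\in\mathcal I_j)=\bar L\,d_j .
$$
Consequently,
$$
\frac1{64}\le\mathbb E_{\mathbb Q}\left[\Bigl(\frac1{M+1}\sum_{i\in\mathcal B}\xi_i\Bigr)^{2}\right]\le\bar L\Bigl(d_j+\frac1M\Bigr).
$$
Summing over $j\in\mathcal J_-$ and using (5), we obtain $M\le64\bar L(12\kappa+1)\le832\,\kappa\bar L$. $\square$

### 2.3. Application: arbitrary distributions.

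The matching upper bounds come from strategies that try one arm at a time, as in the literature on infinitely many arms [4, 5].

**Definition 2.** Let $\tau\ge1$ be a stopping time on a single stream, possibly infinite. The *search strategy* based on $\tau$ proceeds in episodes. In each episode it draws an arm uniformly at random, with replacement, and pulls it until $\tau$ occurs. Only the rewards of the current episode are used.

Search strategies are symmetric. We write $P_a$ and $E_a$ for probability and expectation when a single stream is drawn from $\nu_a$.

**Lemma 1.** *If $P_g(\tau=\infty)\ge1/2$ for all $g$ in a nonempty set $S$, then the search strategy satisfies, for all $a$ and $T$,*
$$
\mathbb E[N_a(T)]\le\frac2{|S|}\,E_a[\min\{\tau,T\}].
$$

*Proof.* Episode $i$ is reached with probability at most $(1-|S|/(2K))^{i-1}$. Given that it is reached, it contributes at most $E_a[\min\{\tau,T\}]/K$ pulls of $a$ in expectation. We sum over $i$. $\square$

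Write $h^2(\nu_a,S)=\min_{g\in S}h^2(\nu_a,\nu_g)$, and define
$$
\Gamma(\nu,T)=\min_{S\ne\emptyset}\ \frac1{|S|}\sum_{a=1}^K\Delta_a\min\Bigl\{T,\ \frac1{h^2(\nu_a,S)}\Bigr\}.
$$

**Theorem 2.** *For all bandit problems $\nu$ and all $T\ge1$,*
$$
\frac{c}{\ln K}\,\Gamma(\nu,T)\le R^\star(\nu,T)\le C\ln K\ \Gamma(\nu,T).
$$

*Proof.* Let $\psi$ be symmetric. For some $s$, the $s$-th largest of the numbers $\mathbb E[N_a(T)]$ is at least $T/(s\ln(eK))$, since otherwise their sum would be less than $T$. Let $S$ consist of the $s$ arms with the largest such numbers. Inequality (1) applies to every $g\in S$ with the same $r=\lceil16s\ln(eK)\rceil$. Choosing for each $a$ the closest $g\in S$ gives the lower bound.

For the upper bound, fix $S$, and let $f_b$ be the density of $\nu_b$ with respect to $\sum_a\nu_a$. Given a stream $X_1,X_2,\dots$, say that $g$ is *refuted* at time $n$ if
$$
\max_b\prod_{i\le n}f_b(X_i)>2K\prod_{i\le n}f_g(X_i).
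$$
Let $\tau$ be the first time at which all $g\in S$ are refuted. By (F2) and a union bound over $b$, we have $P_g(\tau=\infty)\ge1/2$ for $g\in S$. Markov's inequality for the square root of the likelihood ratio gives
$$
P_a(\tau>n)\le\sum_{g\in S}\sqrt{2K}\,\bigl(1-h^2(\nu_a,\nu_g)\bigr)^n .
$$
Hence $E_a[\tau]\le C\ln K/h^2(\nu_a,S)$, and Lemma 1 concludes the proof. $\square$

## 3. The optimal regret for all values of $T$.

We now remove the factors $\ln K$ for two models. In the Gaussian model, the arms have a common variance $v>0$, and we set $\beta=0$. In the Bernoulli model, the means are arbitrary in $[0,1]$, and we set $v=\mu^\star(1-\mu^\star)$ and $\beta=1$.

Order the arms so that $\Delta_1\le\dots\le\Delta_K$, and let $m_0$ be the number of optimal arms. Fix $m\ge m_0$. For $j\in\mathbb Z$, *level $j$* is the set of arms $a>m$ such that $2^j\le\Delta_a<2^{j+1}$. Only nonempty levels are considered. Let $w_j$ be the sum of $1/\Delta_a$ over level $j$, and let $W=\sum_jw_j$. We define
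$$
\Psi_m(T)=\frac1m\left(T\sum_{a\le m}\Delta_a+\sum_{a>m}(\Delta_a+\beta)+v\sum_jw_j\ln\frac{eW}{w_j}\right),
\qquad
\Psi(\nu,T)=\min_{m_0\le m\le K}\Psi_m(T).
$$
The last sum equals $W(1+\mathrm{Ent}_m)$, in the notation of the introduction.

**Theorem 3.** *For all Gaussian or Bernoulli bandit problems $\nu$ and all $T\ge1$,*
$$
R^\star(\nu,T)\asymp\Psi(\nu,T).
$$
*Moreover, for each such $\nu$ there is one symmetric strategy whose regret on $\nu$ is at most $C\,\Psi(\nu,T)$ for all $T\ge1$ simultaneously.*

The statement is trivial if all arms are optimal, and we exclude this case.

### 3.1. Proof of the lower bound.

Let $\psi$ be symmetric and set $R=R_\psi(\nu,T)$. The first arm pulled is uniformly distributed, so $R>0$. Let $\varepsilon=2R/T$, and let $m_1$ be the number of arms with gap at most $\varepsilon$.

These arms receive at least $T/2$ pulls in expectation. One of them, say $g$, therefore satisfies $\mathbb E[N_g(T)]\ge T/(2m_1)$. We apply Theorem 1 to $g$ with $r=32m_1$.

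Set $t_a=(v+\beta\Delta_a)/\Delta_a^2$, with $t_a=\infty$ for optimal arms. This sequence is nonincreasing. Hence the arms such that $\Delta_a\le2\varepsilon$ or $t_a>T$ form an initial segment $\{1,\dots,m\}$, with $m\ge m_1\ge m_0$. We have
$$
\sum_a\Delta_ax_a=32m_1R\le32mR,\tag{7}
$$
and we will show that $\Psi_m(T)\le CR$.

**The terms without entropy.** Let $\Delta_a>2\varepsilon$. By (F3), $h^2(\nu_a,\nu_g)\le2/t_a$, so (1) gives $x_a\ge c\max\{1,\min\{T,t_a\}\}$.

If $a\le m$, then $t_a>T$ and $x_a\ge cT$. If $a>m$, then $\Delta_ax_a\ge c\,\Delta_a(1+t_a)=c\,(\Delta_a+\beta+v/\Delta_a)$. The remaining arms satisfy $T\Delta_a\le4R$. By (7),
$$
T\sum_{a\le m}\Delta_a+\sum_{a>m}(\Delta_a+\beta)+vW\le CmR.\tag{8}
$$

**The entropy term.** We may assume that $v>0$. Call level $j$ *fine* if $\beta2^{j+2}\le v$; all Gaussian levels are fine. For an arm $a$ in a fine level, we have $\Delta_a/2\le\mu_g-\mu_a\le\Delta_a$. All distributions of the model with mean in $[\mu_a,\mu_g]$ have variance in $[v/2,3v/2]$. By (F3) and $t_a\le T$,
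$$
\frac1{12T}\le\frac{\Delta_a^2}{12v}\le\mathrm{KL}(\nu_a,\nu_g)\le\frac{\Delta_a^2}v.\tag{9}
$$

In each fine level $j$, choose an arm minimizing $\Delta_a^2x_a/v$, and let $y_j$ be the minimum. By (9), the divergences of two chosen arms differ by a factor of at least 2 when their levels are at least 4 apart. We apply (2) to each residue class of levels modulo 4, and get
$$
\sum_{j\text{ fine}}e^{-300y_j}\le4C_1 .
$$

Set $p_j=e^{-300y_j}/(8C_1)$ for the fine levels. The other levels have $\beta=1$ and $2^j>v/4$, and for them we set $p_j=v2^{-j}/16$. Then $\sum_jp_j\le1$, so Gibbs' inequality gives
$$
v\sum_jw_j\ln\frac{eW}{w_j}\le\sum_j\ \sum_{a\in\text{level }j}\frac v{\Delta_a}\ln\frac e{p_j}.
$$
In a fine level, the term of arm $a$ is at most $Cv/\Delta_a+300\Delta_ax_a$, by the choice of $y_j$. In another level, it is at most $v/(\Delta_ap_j)\le16\beta$. By (7) and (8), the total is at most $CmR$. Together with (8), this proves $\Psi_m(T)\le CR$. $\square$

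### 3.2. Proof of the upper bound.

We first fix $m\ge m_0$ and construct a search strategy with regret at most $C\Psi_m(T)$ for all $T$. Set
$$
\varepsilon=\frac2m\sum_{a\le m}\Delta_a,\qquad S=\{a\le m:\Delta_a\le\varepsilon\},\qquad p_j=\frac{w_j}W .
$$
Then $|S|\ge m/2$. We call level $j$ *tested* if $\delta_j=2^j$ is at least $32\varepsilon$. For such a level, set
$$
z_j=\mu^\star-\frac{\delta_j}2,\qquad n_j=\left\lceil\frac{8256\,v}{\delta_j^2}\ln\frac e{p_j}+\frac{8\beta}{\delta_j}\right\rceil .
$$
Level $j$ *rejects* at time $n$ if $n\ge n_j$ and the average of the first $n$ rewards is at most $z_j$. Let $\tau$ be the first time at which a tested level rejects. We write $D(z,\mu)$ for the divergence between the distributions of the model with means $z$ and $\mu$.

**Arms of $S$ are kept.** Let $g\in S$. For a tested level, $\mu_g-z_j\ge\delta_j/4$. By (F2), this level ever rejects with probability at most $\exp(-n_jD(z_j,\mu_g))$.

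If $\beta\delta_j\le64v$, then (F3) gives $D(z_j,\mu_g)\ge\delta_j^2/(32(v+2\beta\delta_j))\ge\delta_j^2/(4128v)$. The probability of rejection is then at most $(p_j/e)^2\le p_j/4$.

Otherwise the model is Bernoulli and $\delta_j>64v$. The level is nonempty, so $\mu^\star\ge\delta_j$ and $1-\mu^\star=v/\mu^\star<1/64$. It follows that $1-\mu^\star\le2v\le\delta_j/32$, and thus $q=1-\mu_g\le\delta_j/16$. Since $1-z_j\ge\delta_j/2$ and $\mathrm{kl}(y,q)\ge y\ln(y/(eq))$, the probability of rejection is at most $(2eq/\delta_j)^4$. These bounds are at most $(e/8)^4$ and decrease by a factor 16 with each level, so their sum is at most $1/4$.

Adding the two cases, we get $P_g(\tau=\infty)\ge1/2$.

**Arms of tested levels are dropped quickly.** If $a$ belongs to a tested level $j$, then $z_j-\mu_a\ge\delta_j/2$. For $n\ge n_j$, we have $P_a(\tau>n)\le\exp(-nD(z_j,\mu_a))$. By (F3), $E_a[\tau]\le n_j+8(v+2\beta\delta_j)/\delta_j^2$, so that
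$$
\Delta_aE_a[\tau]\le C\Bigl(\Delta_a+\beta+\frac v{\Delta_a}\ln\frac e{p_j}\Bigr).
$$
By Lemma 1, each such arm is pulled at most $4E_a[\tau]/m$ times in expectation, and each arm $a\le m$ at most $4T/m$ times. The remaining arms have gaps below $64\varepsilon$, and together cost at most $64\varepsilon T$. The regret is therefore at most $C\Psi_m(T)$.

**One strategy for all horizons.** For $i\ge0$, let $T_i$ be the supremum of the horizons $T$ such that $\Psi(\nu,T)\le2^i\Psi(\nu,1)$. Stage $i$ runs the above strategy for $T_i$ rounds, with an $m$ attaining $\Psi(\nu,T_i)$. If $T_i=\infty$, it runs forever with $m=m_0$; note that the constant function $\Psi_{m_0}$ equals $\sup_T\Psi(\nu,T)$. In both cases stage $i$ costs at most $C2^i\Psi(\nu,1)$.

Given $T$, let $i$ be the least integer with $\Psi(\nu,T)\le2^i\Psi(\nu,1)$. Then $T\le T_i$, so round $T$ occurs no later than stage $i$. The regret is at most $C2^{i+1}\Psi(\nu,1)\le4C\,\Psi(\nu,T)$. $\square$

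### 3.3. Two examples, and a consequence for infinitely many arms.

**Example 1.** Suppose that all suboptimal arms have the same gap $\Delta$. Then $\Psi_m(T)$ is monotone in $m$, and
$$
R^\star(\nu,T)\asymp(K-m_0)\,\min\left\{\frac{T\Delta}K,\ \frac{\Delta+\beta+v/\Delta}{m_0}\right\}.
$$
For small gaps, the linear phase ends at $T\asymp Kv/(m_0\Delta^2)$. The duration found in [12, Theorem 4] thus has the right order for these problems.

**Example 2.** Take unit-variance Gaussian arms with $\Delta_a=(a-1)/K$, and write $\lambda(y)=\ln(ey)\ln(e\ln(ey))$. For $m\le K/2$, there are at most $C\ln(eK/m)$ levels, each has $w_j\le CK$, and $W\asymp K\ln(eK/m)$. Hence $\sum_jw_j\ln(eW/w_j)\asymp K\lambda(K/m)$ and
$$
\Psi_m(T)\asymp\frac{T(m-1)}K+\frac Km\,\lambda\Bigl(\frac Km\Bigr).
$$
For $m>K/2$, both sides have order $T$. Minimizing over $m$ gives, for $K,T\ge3$,
$$
R^\star(\nu,T)\asymp\min\Bigl\{\sqrt{T\ln T\ln\ln T},\ \ K\ln K\ln\ln K\Bigr\}.\tag{10}
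$$
Here the linear phase lasts a bounded number of rounds, while the transition lasts until $T\asymp K^2\ln K\ln\ln K$. On this problem, the regret bounds that follow from [12, Theorems 2 and 4] never exceed the order $\ln K$. Also $\Gamma(\nu,T)\le CK\ln K$, so some factor growing with $K$ is needed in Theorem 2.

**Corollary 1.** *Suppose that new arms can be drawn at will, with independent means uniform on $[0,1]$ and unit-variance Gaussian rewards. For $T\ge3$, the smallest expected regret with respect to the mean $1$ has order $\sqrt{T\ln T\ln\ln T}$.*

*Proof.* The regret lies between $1/2$ and $T$, so we may assume that $T$ is large. Round every mean up to a multiple of $1/K$, with $K=T^2$. By Pinsker's inequality, this changes the regret of any strategy by at most $T/K+T^{3/2}/(2K)\le2$.

A strategy for the rounded reservoir yields a symmetric strategy with the same regret for Example 2: each new arm is obtained by drawing an index uniformly with replacement. Conversely, the search strategies of Section 3.2 are strategies for the rounded reservoir. The result follows from (10). $\square$

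## 4. The optimal regret under a guarantee.

Asymptotic requirements, such as uniform fast convergence, constrain nothing at a fixed horizon. We therefore consider two quantitative guarantees. All arms in this section are Gaussian with unit variance. Both lower bounds use the following consequence of the fundamental inequality of [12].

**Lemma 2.** *Let $x>0$ with $x\ge\Delta_a$, and let $\nu'$ be obtained from $\nu$ by raising the mean of arm $a$ to $\mu^\star+x$. If $R_\psi(\nu',T)\le B$, then under $\nu$,*
$$
\mathbb E[N_a(T)]\ge\min\Bigl\{\frac T2,\ \frac1{4x^2}\ln\frac{Tx}{4B}\Bigr\}.
$$

*Proof.* Let $p$ and $q$ be the expectations of $N_a(T)/T$ under $\nu$ and $\nu'$. Then $1-q\le B/(Tx)$ and $\mathrm{KL}(\nu_a,\nu_a')\le2x^2$. If $p\le1/2$, then (F4) gives $2x^2\,\mathbb E[N_a(T)]\ge\frac12\ln(Tx/B)-\ln2$. $\square$

### 4.1. Worst-case guarantees.

**Definition 3.** We denote by $R^\star(\nu,T,B)$ the infimum of $R_\psi(\nu,T)$ over the symmetric strategies whose regret at horizon $T$ is at most $B$ on every $K$-armed problem with means in $[0,2]$.

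For $\varepsilon>0$, the *verification cost* is
$$
\Lambda(\nu,\varepsilon)=\sum_{a=1}^K\frac{\Delta_a}{(\Delta_a+\varepsilon)^2}\,\ln\Bigl(e+\frac{\Delta_a}\varepsilon\Bigr).
$$

**Theorem 4.** *There is a universal constant $C_0$ such that, for all problems $\nu$ with means in $[0,1]$, and all $T$ and $B$ with $C_0\sqrt{KT}\le B\le T/16$,*
$$
R^\star(\nu,T,B)\asymp\Psi(\nu,T)+\Lambda(\nu,B/T).
$$

The range of $B$ extends from the minimax rate to the trivial rate. For $B=C_0\sqrt{KT}$, an arm contributes the logarithmic term $\ln(T\Delta_a^2/K)/\Delta_a$ once $T$ exceeds the order $K/\Delta_a^2$. Unlike the cost of the search, the verification cost is not divided by the number of good arms.

*Proof.* Set $\varepsilon=B/T$.

**Lower bound.** Theorem 3 provides the term $\Psi$. Apply Lemma 2 with $x=\max\{\Delta_a,16\varepsilon\}\le1$. Since $\ln(e+\Delta_a/\varepsilon)/(\Delta_a+\varepsilon)^2\le\varepsilon^{-2}\le T$, we get
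$$
\mathbb E[N_a(T)]\ge\frac{c}{(\Delta_a+\varepsilon)^2}\ln\Bigl(e+\frac{\Delta_a}\varepsilon\Bigr),
$$
which provides the term $\Lambda$.

**The strategy.** Let $\eta\in(0,1)$ satisfy $T\eta^2\ge K$. We construct a symmetric strategy with worst-case regret at most $C_0T\eta$, where $C_0\geq 1$, and with regret at most $C(\Psi(\nu,T)+\Lambda(\nu,\eta))$ on $\nu$. The choice $\eta=\varepsilon/C_0$ then proves the theorem, as $\Lambda(\nu,\eta)\le C_0^3\Lambda(\nu,\varepsilon)$.

We use the indices of Audibert and Bubeck [2], and treat the strategy $\varphi$ of Theorem 3 as one additional, favored arm. Favoring an arm in this way is in the spirit of [16].

Translate all rewards so that the best mean of $\nu$ is $0$. Each round is either a *check* of an arm or a *search round*. A search round plays the next move of $\varphi$, which sees only the search rounds. We may assume that the two kinds of rounds read independent streams.

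Let $\widehat\mu_{a,n}$ be the average reward of the first $n$ checks of $a$, and let $G_n$ be the total reward of the first $n$ search rounds. Define
$$
I_a(n)=\widehat\mu_{a,n}+\sqrt{\frac4n\ln_+\frac1{n\eta^2}},\qquad I_0(n)=\frac{G_n+3T\eta}n,
$$
with $I_a(0)=+\infty$ and $I_0(0)=\eta$. The strategy makes a search round if the current value of $I_0$ is at least the current value of every $I_a$. Otherwise it checks an arm with the largest index, breaking ties at random.

We need two properties of these indices. First, [18, Lemma 9.3] states that $\mathbb P(\exists n\ge1:I_a(n)\le\mu_a-x)\le15\eta^2/x^2$ for all $x>0$. Hence
$$
\mathbb E\bigl[(\mu_a-\inf_nI_a(n))_+\bigr]\le8\eta.\tag{11}
$$
Second, let $Q_a(x)$ be the number of $n\ge0$ such that $I_a(n)>\mu_a+x$. For $n\ge32\ln(e+x/\eta)/x^2$, the square root in $I_a(n)$ is at most $x/2$, so this event has probability at most $e^{-nx^2/8}$. Thus
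$$
\mathbb E[Q_a(x)]\le1+\frac{40}{x^2}\ln\Bigl(e+\frac x\eta\Bigr).\tag{12}
$$

**Worst-case regret.** Consider any problem with best mean $\mu'$ and gaps $\Delta'_a\le2$. Let $Z$ be the variable in (11) for one of its optimal arms. At every round, the largest $I_a$ is at least $\mu'-Z$. An arm with $\Delta_a'>2Z$ is therefore checked at most $Q_a(\Delta_a'/2)$ times. The sum of the gaps over all checks is at most
$$
Y=T(2Z+\eta)+\sum_{a:\,\Delta_a'>\eta}\Delta_a'\,Q_a(\Delta_a'/2).
$$
By (11) and (12), $\mathbb E[Y]\le C(T\eta+K/\eta)\le CT\eta$. Note that $Y$ depends only on the streams used for checks.

Let $n$ be the total number of search rounds. If $n\ge1$, the last one began with $I_0(n-1)\ge\mu'-Z$, so that $(n-1)\mu'-G_{n-1}\le3T\eta+TZ$. Its own reward falls short of $\mu'$ by at most 2 plus the largest absolute noise of the $T$ rounds, whose expectation is at most $\sqrt T$. By the tower rule, the regret of the search rounds is
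$$
\mathbb E[n\mu'-G_n]\le11T\eta+2+\sqrt T\le CT\eta .
$$
This proves the worst-case bound.

**Regret on $\nu$.** Let $\varphi$ run for $T$ steps on its own streams, whether or not all these steps are used. Write $G_n=\zeta_n-\rho_n$, where $\rho_n$ is the sum of the gaps of its first $n$ moves and $\zeta_n$ is a standard Gaussian random walk. The search rounds cost at most $\mathbb E[\rho_T]\le C\Psi(\nu,T)$.

The event $E=\{\rho_T>T\eta\}$ has probability at most $C\Psi(\nu,T)/(T\eta)$ and is independent of $Y$. The checks made on $E$ thus cost at most $\mathbb E[Y\mathbb 1_E]\le C\Psi(\nu,T)$.

Now fix a suboptimal arm $a$ and set $x=(\Delta_a+\eta)/2\le1$, so that $\mu_a+x=\eta-x$. If $I_0(n)\ge\eta-x$ for all $n\le T$, then $a$ is checked at most $Q_a(x)$ times. Outside $E$, this condition can fail only if $\zeta_n<-T\eta-nx$ for some $n$. By (F2), this has probability at most $e^{-2T\eta x}$. Moreover,
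$$
Te^{-2T\eta x}\le\frac{T}{(T\eta x)^2}\le\frac1{x^2}.
$$
By (12), the checks made outside $E$ therefore cost at most $C\Lambda(\nu,\eta)$. $\square$

### 4.2. A bound attained by a single strategy.

The strategies above are tuned to $\nu$. This cannot be avoided in Theorem 3, since no strategy has bounded regret on all Gaussian problems [15]. We now turn to guarantees that one strategy can meet on every problem. With ordered gaps, define
$$
s(x)=\sum_{b=1}^K\frac1{\max\{\Delta_b,x\}},\qquad\ell(x)=\ln\Bigl(e+\frac{Tx}{s(x)}\Bigr),
$$
$$
A(\nu,T)=\min_{m_0\le m\le K}\left(\frac Tm\sum_{a\le m}\Delta_a+\sum_{a>m}\Bigl(\Delta_a+\frac{\ell(\Delta_a)}{\Delta_a}\Bigr)\right).
$$
Lattimore [17] proved that the strategy Ada-UCB, which knows only $K$ and $T$, has regret at most $CA(\nu,T)$ on all unit-variance Gaussian problems. The next theorem is a converse. Its proof does not use that result.

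**Theorem 5.** *Let $L\ge1$ and $T\ge CL^2K$, for a large enough universal constant $C$. Suppose that a strategy $\psi$ satisfies $R_\psi(\nu',T)\le L\,A(\nu',T)$ for all $K$-armed problems $\nu'$. Then, for all problems $\nu$ with gaps at most $1$,*
$$
R_\psi(\nu,T)\ge\frac c{L^2}\,A(\nu,T).
$$

*Proof.* Write $R=R_\psi(\nu,T)$. For $x\in(0,1]$, set $y_b=\max\{\Delta_b,x\}$ and $H(x)=\sum_b\ell(y_b)/y_b$. The function $H$ is continuous, and $H(x)\ge s(x)\ge1/x$.

Let $\Delta_a\le x$, and let $\nu'$ be as in Lemma 2, with associated functions $s'$ and $\ell'$. For $b\ne a$, its gaps satisfy $y_b\le\Delta_b'\le2y_b$. Hence $s'(\Delta_b')\ge s(y_b)/2$ and $\ell'(\Delta_b')\le3\ell(y_b)$. Taking $m=1$ gives $A(\nu',T)\le5H(x)$. Lemma 2 yields
$$
\mathbb E[N_a(T)]\ge\frac1{4x^2}\ln\frac{Tx}{20L\,H(x)},\tag{13}
$$
because the right-hand side is at most $T/4$.

We have $H(1)=K\ln(e+T/K)$, so the condition on $T$ ensures that $T>60L\,H(1)$. The equation $Tx=60L\,H(x)$ thus has a largest solution $x_0$ in $(0,1)$. On $[x_0,1]$, the logarithm in (13) is at least 1. Let $m$ be the number of arms with $\Delta_a<x_0$, and set
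$$
F=\sum_{a>m}\frac{\ell(\Delta_a)}{\Delta_a},\qquad W=\sum_{a>m}\frac1{\Delta_a}.
$$

**Arms $a>m$.** Take $x=\Delta_a$ in (13), and set $z_a=4\Delta_a^2\,\mathbb E[N_a(T)]$. Then $z_a\ge1$ and $W\le\sum_{a>m}z_a/\Delta_a\le4R$. Since $Tx/s(x)\ge60$ and $H(x)\le\ell(x)(s(x)+F)$, inequality (13) gives
$$
\ell(x)\le1+\ln\frac{Tx}{s(x)}\le1+z_a+\ln(20L)+\ln\ell(x)+\ln\Bigl(1+\frac F{s(x)}\Bigr).
$$
Using $\ln u\le u/2$ and $\ln(1+u)\le\sqrt u$, we obtain
$$
\frac{\ell(\Delta_a)}2\le\bigl(2+\ln(20L)\bigr)z_a+\sqrt{\frac F{s(\Delta_a)}} .
$$
As $s(\Delta_a)\ge\sum_{b\ge a}1/\Delta_b$, we have $\sum_{a>m}1/(\Delta_a\sqrt{s(\Delta_a)})\le2\sqrt W$. Dividing by $\Delta_a$ and summing therefore gives
$$
F/2\le4\bigl(2+\ln(20L)\bigr)R+4\sqrt{FR}.
$$
Hence $F\le CLR$. We also have $\sum_{a>m}\Delta_a\le F$.

**Arms $a\le m$.** By definition of $x_0$,
$$
Tx_0=60L\Bigl(\frac{m\,\ell(x_0)}{x_0}+F\Bigr).
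$$
If $F\ge m\ell(x_0)/x_0$, then $\frac Tm\sum_{a\le m}\Delta_a\le Tx_0\le120LF\le CL^2R$.

Otherwise, set $u=Tx_0^2/m$. Since $s(x_0)\ge m/x_0$, we get $u\le120L\,\ell(x_0)\le120L\ln(e+u)$, and so $u\le CL^2$. Inequality (13) at $x=x_0$ gives $\mathbb E[N_a(T)]\ge1/(4x_0^2)$ for all $a\le m$. Thus
$$
\frac Tm\sum_{a\le m}\Delta_a=u\sum_{a\le m}\frac{\Delta_a}{x_0^2}\le4uR\le CL^2R .
$$
In both cases, $A(\nu,T)\le CL^2R$. $\square$

## Appendix. Standard facts used in the proofs.

**(F1) Distances between distributions.** The affinity $1-h^2$ is multiplicative over product measures, and $2h^2\le\mathrm{KL}$. The total variation distance is at most $\sqrt{1-(1-h^2)^2}$. By Pinsker's inequality, it is also at most $\sqrt{\mathrm{KL}/2}$. Since $u\ln u\ge-1/e$, we have $\mathbb E_P[(\ln\frac{\mathrm dP}{\mathrm dQ})_+]\le\mathrm{KL}(P,Q)+1/e$.

**(F2) Maximal inequalities.** By Ville's inequality, a nonnegative supermartingale started at 1 ever reaches a level $u$ with probability at most $1/u$. For a standard Gaussian random walk $\zeta_n$ and $b,x>0$, this gives
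$$
\mathbb P(\exists n:\ \zeta_n\le-b-nx)\le e^{-2bx}.
$$
For Gaussian or Bernoulli observations with mean $\mu$ and empirical averages $\widehat\mu_n$, it gives, for $z<\mu$,
$$
\mathbb P(\exists n\ge n_0:\ \widehat\mu_n\le z)\le e^{-n_0D(z,\mu)} .
$$
The same bound holds for upward deviations to a level $z>\mu$.

**(F3) Gaussian and Bernoulli divergences.** By Taylor's formula, when $D(z,\mu)$ is finite and nonzero it equals $(z-\mu)^2/(2V)$, where $V$ is the variance of a distribution of the model with mean between $z$ and $\mu$. The variance at mean $\mu^\star-x$ differs from $v$ by at most $\beta x$.

If $\mu_a\le\mu_g\le\mu^\star$ and $\Delta_a>0$, then
$$
h^2(\nu_a,\nu_g)\le\frac{2\Delta_a^2}{v+\beta\Delta_a}.
$$
By monotonicity, it suffices to check this for $\mu_g=\mu^\star$. In the Gaussian case, $h^2\le\Delta_a^2/(8v)$. In the Bernoulli case, $2h^2\le\Delta_a^2/\mu^\star+\Delta_a^2/(1-\mu_a)$, where $\mu^\star\ge(v+\Delta_a)/2$ and $1-\mu_a\ge v+\Delta_a$.

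**(F4) The fundamental inequality of [12].** For all strategies, all problems $\nu,\nu'$, and all $[0,1]$-valued functions $Z$ of the first $T$ rounds,
$$
\sum_a\mathbb E_\nu[N_a(T)]\,\mathrm{KL}(\nu_a,\nu_a')\ge\mathrm{kl}\bigl(\mathbb E_\nu[Z],\mathbb E_{\nu'}[Z]\bigr).
$$
Moreover, $\mathrm{kl}(p,q)\ge(1-p)\ln\frac1{1-q}-\ln2$.

## References

[1] P. M. Aronow, N. Kallus, P. Lopatto. A positive resolution of the gap-entropy conjecture. arXiv:2609.10529, 2026.

[2] J.-Y. Audibert, S. Bubeck. Minimax policies for adversarial and stochastic bandits. *COLT*, 2009.

[3] M. Bayati, N. Hamidi, R. Johari, K. Khosravi. Unreasonable effectiveness of greedy algorithms in multi-armed bandit with many arms. *NeurIPS*, 2020.

[4] D. A. Berry, R. W. Chen, A. Zame, D. C. Heath, L. A. Shepp. Bandit problems with infinitely many arms. *Annals of Statistics* 25, 1997.

[5] T. Bonald, A. Proutière. Two-target algorithms for infinite-armed bandits with Bernoulli rewards. *NeurIPS*, 2013.

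[6] S. Bubeck, V. Perchet, P. Rigollet. Bounded regret in stochastic multi-armed bandits. *COLT*, 2013.

[7] A. N. Burnetas, M. N. Katehakis. Optimal adaptive policies for sequential allocation problems. *Advances in Applied Mathematics* 17, 1996.

[8] L. Chen, J. Li. Open problem: Best arm identification: almost instance-wise optimality and the gap entropy conjecture. *COLT*, 2016.

[9] L. Chen, J. Li, M. Qiao. Towards instance optimal bounds for best arm identification. *COLT*, 2017.

[10] R. de Heide, J. Cheshire, P. Ménard, A. Carpentier. Bandits with many optimal arms. *NeurIPS*, 2021.

[11] R. H. Farrell. Asymptotic behavior of expected sample size in certain one sided tests. *Annals of Mathematical Statistics* 35, 1964.

[12] A. Garivier, P. Ménard, G. Stoltz. Explore first, exploit next: the true shape of regret in bandit problems. *Mathematics of Operations Research* 44, 2019. arXiv:1602.07182.

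[13] K. Ji, Q. Di, Q. Zhao, H. Zhao, Q. Gu. Bandits with multiple optimal arms: minimax regret and non-adaptivity. arXiv:2609.38659, 2026.

[14] J. Katz-Samuels, K. Jamieson. The true sample complexity of identifying good arms. *AISTATS*, 2020.

[15] T. L. Lai, H. Robbins. Asymptotically efficient adaptive allocation rules. *Advances in Applied Mathematics* 6, 1985.

[16] T. Lattimore. The Pareto regret frontier for bandits. *NeurIPS*, 2015.

[17] T. Lattimore. Refining the confidence level for optimistic bandit strategies. *Journal of Machine Learning Research* 19(20), 2018.

[18] T. Lattimore, C. Szepesvári. *Bandit Algorithms*. Cambridge University Press, 2020.

[19] M. Simchowitz, K. Jamieson, B. Recht. The simulator: understanding adaptive sampling in the moderate-confidence regime. *COLT*, 2017.

[20] Y. Wang, J.-Y. Audibert, R. Munos. Algorithms for infinitely many-armed bandits. *NeurIPS*, 2008.

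[21] J. Yao, J. Zhao, X. Zhou. Gap entropy and almost instance-wise optimal best-arm identification. arXiv:2609.13703, 2026.
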